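\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\I}{\mathbb I}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\bR}{\mathbf R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf A Short Proof of the Rate $O(n^{-1})$\\
in the Marchenko--Pastur Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_{jk})$ be a real $n\times p$ matrix with independent entries of
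mean zero, variance one and uniformly bounded fourth moments, and let
$n/p=y+O(n^{-1})$ with $y\in(0,1]$. By a theorem of G\"otze and
Tikhomirov, if $|X_{jk}|\le Dn^{1/4}$, the expected spectral distribution
of the sample covariance matrix is within $O(n^{-1})$ of the
Marchenko--Pastur law in Kolmogorov distance. We give a short
self-contained proof, based on second and fourth moments of quadratic
forms and one linear Gronwall inequality. The proof also shows that the
condition $|X_{jk}|\le Dn^{1/4}$ can be dropped.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of G\"otze and
Tikhomirov \cite{GT14}.

Let $X_{jk}$, $1\le j\le n$, $1\le k\le p$, be independent real random
variables, whose laws may depend on $n$. Put
\[
\mathbf X=p^{-1/2}(X_{jk}),\qquad \mathbf W=\mathbf X\mathbf X^T .
\]
Write $s_1^2,\dots,s_n^2$ for the eigenvalues of $\mathbf W$,
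$\mathcal F_n$ for their empirical distribution function, and
$F_n=\E\mathcal F_n$. For $y\in(0,1]$ the Marchenko--Pastur distribution
function $G_y$ has density
\[
g_y(x)=\frac{\sqrt{((x-a^2)(b^2-x))_+}}{2\pi yx},\qquad
a=1-\sqrt y,\quad b=1+\sqrt y .
\]
We study $\Delta_n:=\sup_x|F_n(x)-G_y(x)|$ under the assumption
\begin{equation}\label{yn}
|n/p-y|\le c_yn^{-1}.
\end{equation}

\begin{thm}[G\"otze and Tikhomirov]\label{main}
Let $y\in(0,1]$ and assume \eqref{yn}. Suppose that, for all $j,k$,
\begin{equation}\label{moment}
\E X_{jk}=0,\qquad \E X_{jk}^2=1,\qquad \E X_{jk}^4\le\mu_4,
\end{equation}
and
\begin{equation}\label{trun}
|X_{jk}|\le Dn^{1/4}.
\end{equation}
Then $\Delta_n\le Cn^{-1}$, where $C$ depends only on $D$, $\mu_4$, $y$
and $c_y$.
\end{thm}

In \cite{GT14} condition \eqref{trun} is removed at the price of eight
moments. The present proof needs only four.

\begin{cor}\label{cormain}
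Let $y\in(0,1]$ and assume \eqref{yn} and \eqref{moment}. Then
$\Delta_n\le Cn^{-1}$, where $C$ depends only on $\mu_4$, $y$ and $c_y$.
\end{cor}

The rate $O(n^{-1/2})$ was obtained in \cite{GT09}. For Wigner matrices
the rate $O(n^{-1})$ is due to \cite{GTW}. It was extended to $4+\delta$
moments in \cite{GT15}, and G\"otze, Naumov, Tikhomirov and Timushev
\cite{GNTT} gave a shorter proof. With four moments, \cite{GNT} gives the
rate $n^{-1}\log^{12}n$ for the random spectral distribution of a Wigner
matrix. Kafetzopoulos and Maltsev \cite{KM} simplified the methods of
\cite{CMS,GT14} and applied them to square complex matrices. The papers
\cite{GT14,GTW,GT15,GNTT,GNT,KM} all rely on bounds for moments of growing
order of resolvent entries, an approach that goes back to Cacciapuoti,
Maltsev and Schlein \cite{CMS}. We do not need such bounds.

\begin{rem}\label{reduction}
We may suppose that $n$ is large, since $\Delta_n\le1$. If $n>p$, then
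$n-p\le c_y$, and by interlacing the deletion of $n-p$ rows changes $F_n$
by $O(n^{-1})$. So we may suppose that $n\le p$. Next, the function
$yg_y(x)=(2\pi x)^{-1}\sqrt{(4x-(x+1-y)^2)_+}$ is nondecreasing in
$y\in(0,1]$. For $y'<y$ this gives $0\le yG_y-y'G_{y'}\le y-y'$, and hence
$|G_y-G_{y'}|\le(y-y')/y$. We therefore assume from now on that
\[
y=n/p\in[y_0,1]
\]
for a fixed $y_0>0$. The positive constants $c,C$ and those implied by
$O(\cdot)$ depend only on $y_0,\mu_4,D$.
\end{rem}

We work with symmetrized distributions. For $z=u+iv$, $v>0$, the Stieltjes
transform of a distribution function $F$ is $s_F(z)=\int(x-z)^{-1}dF(x)$.
The uniform distribution on $\pm s_1,\dots,\pm s_n$ has the transform
\[
m=m(z)=\frac zn\Tr(\mathbf W-z^2)^{-1}.
\]
The symmetrized Marchenko--Pastur law has the transform
$s=s(z)=\int z(x-z^2)^{-1}dG_y(x)$. It satisfies (see
\cite[Section 3.3]{BS})
\begin{equation}\label{mp}
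ys^2+ws+1=0,\qquad w:=z-\frac{1-y}z .
\end{equation}
Put $\Lambda=m-s$ and $\beta=w+2ys$, so that
\begin{equation}\label{beta}
\beta^2=w^2-4y=z^{-2}(z^2-a^2)(z^2-b^2).
\end{equation}
Finally, let
\begin{align*}
\varphi(z)&=\frac18\Big(\frac1{a-z}+\frac1{-a-z}
 +\frac1{b-z}+\frac1{-b-z}\Big),\\
\G_0&=\{z=u+iv:\ 2/n\le v\le1,\ \dist(|z|,[a,b])\le v\}.
\end{align*}
Theorem \ref{main} will be deduced from the following expansion.

\begin{thm}\label{stieltjes}
Under the conditions of Theorem \ref{main}, for $z\in\G_0$,
\begin{equation}\label{bias}
\Big|\E\Lambda(z)-\frac{\varphi(z)}n\Big|\le
\frac C{n\sqrt v}+\frac C{(nv)^{3/2}|\beta|^{1/2}}+\frac C{(nv)^2|\beta|}.
\end{equation}
\end{thm}

The term $\varphi/n$ represents point masses at the edges, which are
familiar from the real Gaussian ensembles \cite{FFG}. It does not appear
in \cite[Theorem 1.3]{GT14}, but for real entries it cannot be omitted.
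For instance, it is the leading term at $z=b-v+iv$ with $v=n^{-1/10}$.

In the proofs we use the constants
\[
K=18/\sqrt{y_0},\qquad \varkappa=1/(2K),\qquad V=8K,
\]
and the larger region
\[
\G=\{z=u+iv:\ 1/n\le v\le V,\ \dist(|z|,[a,b])\le3v\}.
\]
For $z\in\G$ the segment from $z$ to $u+iV$ lies in $\G$. For $z\in\G_0$
the closed disc with center $z$ and radius $v/2$ lies in $\G$.

\section{Sketch of the Proof}

\noindent{\bf 1.} The framework is that of \cite{GT09,GT14}. We pass to
a symmetric block matrix with resolvent $\bR$. Schur's formula expresses
$R_{jj}$ through $m$ and an error $\eps_j$, and this gives a perturbed
quadratic equation for $m$.

\smallskip\noindent{\bf 2.} The main simplification is in Section
\ref{crucial}. Instead of high moments of $R_{jj}$, we estimate only
$M=\max_j\E(|R_{jj}|-K)_+$. A deterministic lemma bounds $(|R_{jj}|-K)_+$
by the \emph{Lebesgue measures} of the sets of heights at which the errors
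are not small. It combines the monotonicity of $v|R_{jj}(u+iv)|$, used in
\cite{CMS}, with a continuity argument in $v$ in the spirit of \cite{ESY}.
In turn, the probability that $\eps_j$ is not small is at most
$C(nv)^{-2}+CM/(nv)$. This bound is linear in $M$, so Fubini's theorem and
Gronwall's inequality give $M\le C(nv)^{-2}$. The argument replaces both
the Rosenthal--Burkholder recursion and the induction over moments and
minors in \cite{GT14}.

\smallskip\noindent{\bf 3.} In Section \ref{expect} one second order
expansion yields both the size of $\Lambda$ and its mean. The cancellation
in $\sum_j\eps_j$ comes from the simplest, two-index case of fluctuation
averaging (see \cite{EKYY}). The derivative $\E\Lambda'$ is handled by
Cauchy's estimate, so no equation for $m'$ is needed.

\smallskip\noindent{\bf 4.} We return to distribution functions by a form
of Pleijel's inequality \cite{P}, which was applied to random matrices in
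\cite{ES,KM}. Its contour lies in $\G_0$, so no separate estimates for
large $z$ are required.

\smallskip\noindent{\bf 5.} The Appendix contains the standard facts that
we use about quadratic forms, resolvents and the function $s$.

\section{A Bound for the Kolmogorov Distance via Stieltjes Transforms}

For $u\ge0$ and $0<h\le1$ let $z_0=u+ih$. Let $\Gamma$ be the polygonal
path from $i$ through $u+i$ to $z_0$. For real $x$,
\begin{equation}\label{angle}
\im\int_\Gamma\frac{dz}{x-z}=\arctan\frac{u-x}h+\arctan x .
\end{equation}

\begin{prop}\label{smoothing}
If $F$ and $G$ are distribution functions of symmetric laws, then
\[
|F(u)-G(u)|\le\frac1\pi\Big|\im\int_\Gamma(s_F-s_G)\,dz\Big|
+2h|s_F(z_0)-s_G(z_0)|+2h\im s_G(z_0).
\]
\end{prop}

\begin{proof}
Put $t=(u-x)/h$. Then $h/(x-z_0)=(-t+i)/(1+t^2)$, and
\[
\Big|\pi\Big(\I\{t\ge0\}-\frac12\Big)-\arctan t-\frac t{1+t^2}\Big|
=\int_{|t|}^\infty\frac{2\,d\xi}{(1+\xi^2)^2}\le\frac\pi{1+t^2}.
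\]
Integrate with respect to $dF(x)$ and use \eqref{angle}. The integral of
$\arctan x$ vanishes by symmetry, so
\[
\Big|\pi\Big(F(u)-\frac12\Big)-\im\int_\Gamma s_F\,dz+h\re s_F(z_0)\Big|
\le\pi h\im s_F(z_0).
\]
The same holds for $G$, and the triangle inequality gives the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $u\in[a,b]$. By Lemma \ref{limit} we have $c\sqrt v\le|\beta|\le C_1$
on $\G$, for some constant $C_1$. By continuity, for large $n$ there is
$h\in[2/n,1]$ such that
\begin{equation}\label{h}
nh\beta_0=2C_1,\qquad\text{where }\beta_0:=|\beta(u+ih)|.
\end{equation}
The path $\Gamma$ lies in $\G_0$. The two symmetrized distribution
functions take the values $(1+F_n(u^2))/2$ and $(1+G_y(u^2))/2$ at $u$.
Proposition \ref{smoothing} therefore gives
\begin{equation}\label{three}
|F_n(u^2)-G_y(u^2)|\le\Big|\im\int_\Gamma\E\Lambda\,dz\Big|
+4h|\E\Lambda(z_0)|+4h\im s(z_0).
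\end{equation}

We insert \eqref{bias} into the integral. By \eqref{angle}, the term
$\varphi/n$ contributes at most $\pi/(2n)$. On the horizontal part of
$\Gamma$ the right side of \eqref{bias} is $O(n^{-1})$. On the vertical
part $|\beta|\ge c\beta_0$ by Lemma \ref{limit}(iv), so the right side of
\eqref{bias} contributes at most
\[
C\int_h^1\Big(\frac1{n\sqrt v}+\frac1{(nv)^{3/2}\beta_0^{1/2}}
+\frac1{(nv)^2\beta_0}\Big)dv
\le\frac Cn\Big(1+\frac1{\sqrt{nh\beta_0}}+\frac1{nh\beta_0}\Big)
\le\frac Cn .
\]
Likewise $h|\E\Lambda(z_0)|\le C/n$, by \eqref{bias}, \eqref{h} and
$|\varphi(z_0)|\le1/(2h)$. Finally, $h\im s(z_0)\le h\beta_0/y\le C/n$ by
Lemma \ref{limit}(ii).

Thus \eqref{three} gives $|F_n-G_y|\le C/n$ on $[a^2,b^2]$. Since $F_n$ is
monotone, $G_y(a^2)=0$ and $G_y(b^2)=1$, the bound holds on the whole
line.\qed

\section{Proof of Corollary \ref{cormain}}

Condition \eqref{trun} enters the proof of Theorems \ref{main} and
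\ref{stieltjes} only once, in Lemma \ref{errors}. There it is used to show
that
\begin{equation}\label{tail}
\Pr\Big\{\Big|\frac1p\sum_kc_k(\chi_k^2-1)\Big|>\frac\delta3\Big\}
\le\frac C{n^2}
\end{equation}
for every row or column $(\chi_k)$ of $(X_{jk})$ and all complex numbers
$c_k$ with $|c_k|\le K$. Here $\delta=\delta(y_0)$ is the constant of
Lemma \ref{key}. We shall change a few entries so that \eqref{tail} holds.

Put $H^2=\delta n/(12K)$ and $q=2\mu_4H^{-4}$. For large $n$ we have
$H^2\ge2$ and $q\le1$. For an entry $X$, let $\mathcal B$ be the union of
$\{|X|>H\}$ and an independent event of probability $q$. Then
\begin{align*}
\nu_1&:=\E X\I_{\mathcal B}=(1-q)\E X\I\{|X|>H\},\\
\nu_2&:=\E X^2\I_{\mathcal B}=(1-q)\E X^2\I\{|X|>H\}+q,
\end{align*}
and so
\[
H|\nu_1|\le\nu_2\le\mu_4H^{-2}+q\le qH^2\le H^2\Pr(\mathcal B).
\]
Set $\widehat X=X$ outside $\mathcal B$. Using additional randomness, set
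$\widehat X=\pm H$ on disjoint parts of $\mathcal B$ of probabilities
$(\nu_2\pm H\nu_1)/(2H^2)$, and $\widehat X=0$ on the rest of
$\mathcal B$. Since $\Pr(\mathcal B)\le3\mu_4H^{-4}$, we get
\[
\E\widehat X=0,\quad\E\widehat X^2=1,\quad\E\widehat X^4\le4\mu_4,\quad
|\widehat X|\le H,\quad\Pr\{\widehat X\ne X\}\le Cn^{-2}.
\]
Do this independently for all entries. By the rank inequality
\cite[Theorem A.44]{BS}, $\mathcal F_n$ changes by at most
$n^{-1}\operatorname{rank}(\mathbf X-\widehat{\mathbf X})$. The rank is at
most the number of changed entries, whose mean is $O(1)$. Hence $F_n$
changes by $O(n^{-1})$.

Bennett's inequality \cite{B} implies that independent centered real
variables with $\xi_k\le A$ and $\sum\E\xi_k^2\le\sigma^2$ satisfy
\[
\Pr\Big\{\sum\xi_k\ge t\Big\}\le\Big(\frac{e\sigma^2}{At}\Big)^{t/A},
\qquad t>0.
\]
Apply this to the real and imaginary parts of
$\pm c_k(\widehat\chi_k^{\,2}-1)/p$, with $t=\delta/6$, $A=\delta/12$ and
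$\sigma^2=4K^2\mu_4/p$. We obtain \eqref{tail} for the new entries. So the
conclusion of Theorem \ref{main} holds for $\widehat{\mathbf X}$, and
therefore for $\mathbf X$.\qed

\section{The Crucial Estimate}\label{crucial}

Throughout this section $z\in\G$. Let
\[
\mathbf V=\begin{bmatrix}\mathbf O&\mathbf X\\
\mathbf X^T&\mathbf O\end{bmatrix}.
\]
Its resolvent is
\begin{equation}\label{blocks}
\bR=(\mathbf V-z)^{-1}=
\begin{bmatrix}z(\mathbf W-z^2)^{-1}&(\mathbf W-z^2)^{-1}\mathbf X\\
\mathbf X^T(\mathbf W-z^2)^{-1}&z(\mathbf X^T\mathbf X-z^2)^{-1}
\end{bmatrix}.
\end{equation}
Put $\widehat m=ym-(1-y)/z$ and $\widehat s=ys-(1-y)/z$. The two diagonal
blocks of $\bR$ have traces $nm$ and $p\widehat m$. By \eqref{mp},
\begin{equation}\label{pair}
-1/s=z+\widehat s=w+ys,\qquad -1/\widehat s=z+ys .
\end{equation}

For $1\le j\le n+p$, let $\T_j$ be the one of the sets $\{1,\dots,n\}$ and
$\{n+1,\dots,n+p\}$ that does not contain $j$. The $j$th column $\bx_j$ of
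$\mathbf V$ is supported on $\T_j$. Let $\bR^{(j)}$ be the resolvent of
$\mathbf V$ with row and column $j$ deleted, extended by zeros. It is
independent of $\bx_j$. Let $\bB^{(j)}$ be its $\T_j\times\T_j$ block, and
define
\[
\zeta_j=\bx_j^T\bR^{(j)}\bx_j-\frac1p\Tr\bB^{(j)},\qquad
d_j=\frac1p\sum_{k\in\T_j}(R_{kk}-R^{(j)}_{kk}),\qquad
\eps_j=\zeta_j-d_j .
\]
By \eqref{rankone}, $|d_j|\le1/(nv)$. Schur's formula \eqref{schur}
becomes
\begin{equation}\label{rjj}
-\frac1{R_{jj}}=y\Lambda+\eps_j-
\begin{cases}1/s,&j\le n,\\ 1/\widehat s,&j>n.\end{cases}
\end{equation}
Since $|s|,|\widehat s|\le K/2$ by Lemma \ref{limit}(i), we conclude that
\begin{equation}\label{good}
|\Lambda|\le\varkappa\ \text{ and }\ |\eps_j|\le\varkappa
\quad\Longrightarrow\quad|R_{jj}|\le K .
\end{equation}
We write $\av{\xi_j}=n^{-1}\sum_{j=1}^n\xi_j$ for averages over the first
$n$ indices. For $j\le n$, equation \eqref{rjj} reads
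\begin{equation}\label{epsR}
-\eps_jR_{jj}=1+(w+ym)R_{jj}.
\end{equation}
Averaging, and using \eqref{mp} and Lemma \ref{limit}(iii), we get
\begin{equation}\label{T}
T:=-\av{\eps_jR_{jj}}=\beta\Lambda+y\Lambda^2,\qquad
|\Lambda|(|\beta|+|\Lambda|)\le C|T|.
\end{equation}
Our aim is to estimate
\[
r_j=(|R_{jj}|-K)_+\qquad\text{and}\qquad
M=M(z)=\max_{1\le j\le n+p}\E r_j .
\]

\subsection{The Key Lemma}

The following statement holds for every real $n\times p$ matrix
$\mathbf X$.

\begin{lem}\label{key}
There are $\delta\in(0,\varkappa]$ and $C$, depending only on $y_0$, with
the following property. For $z=u+iv\in\G$, let $\tau_j$ be the Lebesgue
measure of the set $\{t\in[v,V]:|\eps_j(u+it)|>\delta\}$, and let
$\tau=\av{\tau_j}$. Then, for $1\le j\le n+p$,
\[
r_j(z)+\I\{|\Lambda(z)|>\varkappa\}\le\frac Cv(\tau_j+\tau).
\]
\end{lem}

\begin{proof}
We regard all quantities as functions of the height $t\in[v,V]$. By
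\eqref{ward}, $|\frac d{dt}R_{jj}|=|(\bR^2)_{jj}|\le|R_{jj}|/t$. Hence
$t|R_{jj}(t)|$ is nondecreasing, and it is at most $1$. If $r_j(t)>0$, it
follows that $|R_{jj}|>K$ on the interval
$[t,\,t|R_{jj}(t)|/K)\subset[t,V]$, whose length is $tr_j(t)/K$. Therefore
\begin{equation}\label{length}
r_j(t)\le\frac Kt\,\big|\{t'\in[t,V]:|R_{jj}(t')|>K\}\big| .
\end{equation}
If $|\Lambda|\le\varkappa$ on all of $[v,V]$, the claim follows from
\eqref{length} and \eqref{good}.

Otherwise, note that $|\Lambda(V)|\le2/V=\varkappa/2$. Let $t_0$ be the
last point of $[v,V]$ at which $|\Lambda|=\varkappa$, and let $t_1$ be the
first point after $t_0$ at which $|\Lambda|=\varkappa/2$. On $[t_0,V]$ we
have $|\Lambda|\le\varkappa$. So \eqref{length} and \eqref{good} give
$r_j(v)\le K(t_0+\tau_j)/v$. Since also $1\le t_0/v$, it remains to show
that $t_0\le C\tau$.

Let $t\in[t_0,t_1]$. Then $|\Lambda'|\le(\im m+\im s)/t\le C/t_0$, so
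$t_1-t_0\ge ct_0$. Moreover $r_j(t)\le K\tau_j/t_0$, again by
\eqref{length} and \eqref{good}. Let $j\le n$. If $|\eps_j|\le\delta$,
then $|\eps_jR_{jj}|\le K\delta$. In any case
$|\eps_jR_{jj}|\le C(1+r_j)$ by \eqref{epsR}. As
$|\Lambda(t)|\ge\varkappa/2$, we obtain from \eqref{T}
\[
1\le C|T(t)|\le
C\Big(\delta+\av{\I\{|\eps_j(t)|>\delta\}}+\frac\tau{t_0}\Big).
\]
Averaging over $t\in[t_0,t_1]$ gives $1\le C_2(\delta+\tau/t_0)$, where
$C_2$ depends only on $y_0$. With $\delta=\min\{\varkappa,1/(2C_2)\}$ we
get $t_0\le2C_2\tau$.
\end{proof}

\subsection{The Error Terms}

Fix $j$, and let $\chi_k$, $k\in\T_j$, be the entries of $\sqrt p\,\bx_j$.
Let $c_k$ be the point of the disc $\{|\xi|\le K\}$ nearest to
$R^{(j)}_{kk}$, and let $\eta_j=p^{-1}\im\Tr\bB^{(j)}$. We write
$\eps_j=\eps_{j1}+\eps_{j2}+\eps_{j3}$, where, with sums over $\T_j$,
\begin{align*}
\eps_{j1}&=\frac1p\sum_kc_k(\chi_k^2-1),\qquad
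\eps_{j2}=\frac{\I\{\eta_j\le4K\}}p\sum_{k\ne l}R^{(j)}_{kl}\chi_k\chi_l,\\
\eps_{j3}&=\frac1p\sum_k(R^{(j)}_{kk}-c_k)(\chi_k^2-1)
+\frac{\I\{\eta_j>4K\}}p\sum_{k\ne l}R^{(j)}_{kl}\chi_k\chi_l-d_j .
\end{align*}

\begin{lem}\label{errors}
For $z\in\G$ and $1\le j\le n+p$,
\[
\E|\eps_{j1}|^2\le\frac Cn,\qquad
\E|\eps_{j2}|^4\le\frac{C\,\E\min\{\eta_j,1\}^2}{(nv)^2},\qquad
\E|\eps_{j3}|^2\le\frac C{(nv)^2}+\frac{CM}{nv},
\]
and
\begin{equation}\label{prob}
\Pr\{|\eps_j|>\delta\}\le\frac C{(nv)^2}+\frac{CM}{nv}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ward}, $\|\bB^{(j)}\|_{HS}^2\le p\eta_j/v$. The first two bounds
follow from Lemma \ref{forms}, applied conditionally on $\bR^{(j)}$.

By \eqref{rankone}, $\sum_k|R_{kk}-R^{(j)}_{kk}|\le1/v$. We also have
$|R^{(j)}_{kk}-c_k|\le r_k+|R_{kk}-R^{(j)}_{kk}|$ and $r_k\le1/v$. Hence
\begin{equation}\label{excess}
\sum_k|R^{(j)}_{kk}-c_k|^2\le\frac2v\sum_kr_k+\frac2{v^2}.
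\end{equation}
Similarly, $\eta_j\le K+p^{-1}\sum_kr_k+(pv)^{-1}\le2K+p^{-1}\sum_kr_k$,
so that
\[
\eta_j\I\{\eta_j>4K\}\le\frac2p\sum_kr_k .
\]
Since $\E\sum_kr_k\le pM$, these two inequalities and Lemma \ref{forms}
give the bound for $\eps_{j3}$.

By \eqref{trun}, $\E\chi_k^8\le D^4\mu_4n$. For any fixed numbers
$|c_k|\le K$, inequality \eqref{four} then gives
$\E|p^{-1}\sum_kc_k(\chi_k^2-1)|^4\le Cn^{-2}$, which implies
\eqref{tail}. Conditioning on $\bR^{(j)}$ and using \eqref{tail}, we get
$\Pr\{|\eps_{j1}|>\delta/3\}\le Cn^{-2}\le C(nv)^{-2}$. Markov's
inequality for $\eps_{j2}$ and $\eps_{j3}$ now proves \eqref{prob}.
\end{proof}

\subsection{The Diagonal of the Resolvent}

\begin{prop}\label{apriori}
For $z\in\G$ we have $M(z)+\Pr\{|\Lambda(z)|>\varkappa\}\le C(nv)^{-2}$.
\end{prop}

\begin{proof}
Put $f(t)=tM(u+it)$ for $t\in[v,V]$, so that $0\le f\le1$. Take
expectations in Lemma \ref{key} at the point $u+it$. By Fubini's theorem
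and \eqref{prob},
\[
f(t)+t\Pr\{|\Lambda(u+it)|>\varkappa\}
\le\frac C{n^2v}+C\int_t^V\frac{f(\xi)}{n\xi^2}\,d\xi .
\]
Since $\int_v^V(n\xi^2)^{-1}d\xi\le1$, Gronwall's inequality gives
$f\le C/(n^2v)$ on $[v,V]$. Insert this bound on the right and take $t=v$.
\end{proof}

\section{Proof of Theorem \ref{stieltjes}}\label{expect}

In this section $z\in\G$ and $j\le n$. We write
$\|\xi\|_q=(\E|\xi|^q)^{1/q}$ and
\[
L=\min\{|\Lambda|,1\},\qquad\lambda=\|L\|_2,\qquad
\omega=\frac1{\sqrt n}+\frac1{nv},\qquad\theta=|\beta|+\lambda+\omega .
\]
All these quantities are bounded. We have
$\eta_j=\im(\widehat s+y\Lambda-d_j)$, and
$\im\widehat s\le\im(-1/s)\le|\beta|$ by \eqref{pair} and Lemma
\ref{limit}(ii). Thus $\min\{\eta_j,1\}\le|\beta|+L+\omega$. Lemma
\ref{errors} and Proposition \ref{apriori} now give
\begin{equation}\label{sizes}
\|\eps_{j1}\|_2+\|\eps_{j3}\|_2\le C\omega,\qquad
\|\eps_{j2}\|_4^2\le\frac{C\theta}{nv}.
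\end{equation}
In particular, $\|\eps_j\|_2+\|\zeta_j\|_2\le C\theta$.

\subsection{Estimation of $\av{\eps_j}$}

\begin{lem}\label{average}
We have $\|\av{\eps_j}\|_2\le C\theta\omega$.
\end{lem}

\begin{proof}
Let $j\ne k$ be at most $n$, and let $\bR^{(j,k)}$ be the resolvent with
both indices deleted. Put $\alpha_k=\im R_{kk}/|R_{kk}|$ and
$\alpha_k^{(j)}=\im R^{(j)}_{kk}/|R^{(j)}_{kk}|$. We first show that
\begin{equation}\label{alpha}
\|\alpha_k\|_2+\|\alpha_k^{(j)}\|_2\le C\theta .
\end{equation}
If a number $R$ satisfies $-1/R=-1/s+\xi$, then
\[
\frac{\im R}{|R|}=|R|\im(-1/R)\le K\big(|\beta|+\min\{|\xi|,1\}\big).
\]
Indeed, $|R|\le K$ when $|\xi|\le1/K$, and otherwise the right side
exceeds $1$. For $R=R_{kk}$ we have $\xi=y\Lambda+\eps_k$, so
$\min\{|\xi|,1\}\le L+|\eps_k|$. For $R=R^{(j)}_{kk}$, Schur's formula
shows that $\xi$ changes by $\bx_k^T(\bR^{(j,k)}-\bR^{(k)})\bx_k$. The
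matrix in this form is independent of $\bx_k$ and has trace norm at most
$1/v$. By Lemma \ref{forms}, the form has $L^2$ norm at most $C/(nv)$.
This proves \eqref{alpha}.

By \eqref{rankone}, $|d_j|\le\alpha_j/(pv)$. Hence
$\|\av{d_j}\|_2\le C\theta\omega$.

Define $\zeta_j^{(k)}$ like $\zeta_j$, with $\bR^{(j,k)}$ in place of
$\bR^{(j)}$. It does not depend on row $k$ of $\mathbf X$. Both $\zeta_j$
and $\zeta_j^{(k)}$ have mean zero with respect to row $j$. Therefore
\[
\E\zeta_j\overline{\zeta_k}
=\E(\zeta_j-\zeta_j^{(k)})\overline{(\zeta_k-\zeta_k^{(j)})}.
\]
By \eqref{rankone}, $\|\bR^{(j)}-\bR^{(j,k)}\|_{HS}=\alpha_k^{(j)}/v$. So
Lemma \ref{forms} and \eqref{alpha} give
$\|\zeta_j-\zeta_j^{(k)}\|_2\le C\theta/(nv)$. Adding the terms with
$j=k$, we obtain
\[
\E|\av{\zeta_j}|^2\le\frac{C\theta^2}{(nv)^2}+\frac{C\theta^2}n
\le C\theta^2\omega^2 .\qedhere
\]
\end{proof}

\subsection{Estimation of $\Lambda$}

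Introduce
\[
Y=|\av{\eps_j}|+\av{|\eps_{j2}|^2},\qquad
Z=\av{|\eps_{j1}|^2+|\eps_{j3}|^2+r_j}+\I\{|\Lambda|>\varkappa\}.
\]
By \eqref{sizes}, Lemma \ref{average}, Proposition \ref{apriori} and the
bound $|m|\le K+\av{r_j}$,
\begin{equation}\label{YZ}
\|Y\|_2\le C\theta\omega,\qquad\E Z\le C\omega^2,\qquad
|\Lambda|\le L+CZ .
\end{equation}

Suppose that $|\Lambda|\le\varkappa$, and put $g=-1/(w+ym)$. Then
$|g|\le K$, $|g-s|=|ygs\Lambda|\le CL$ and $R_{jj}=g/(1-g\eps_j)$. We
claim that
\[
|\eps_jR_{jj}-g\eps_j-g^2\eps_j^2|
\le C\big(\min\{|\eps_j|^2,|\eps_j|^3\}+r_j\big).
\]
For $|\eps_j|\le\varkappa$ this follows from the geometric series, since
$|g\eps_j|\le1/2$. For $|\eps_j|>\varkappa$ it follows from the bound
$|\eps_jR_{jj}|\le C(1+r_j)$ given by \eqref{epsR}. Averaging over $j$, we
find that on the event $\{|\Lambda|\le\varkappa\}$
\begin{equation}\label{expansion}
\big|T+g\av{\eps_j}+g^2\av{\eps_j^2}\big|
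\le C\big(\av{\min\{|\eps_{j2}|^2,|\eps_{j2}|^3\}}+Z\big).
\end{equation}

\begin{lem}\label{variance}
For $z\in\G$ we have $\lambda\le C\omega$ and $\E|\Lambda|\le C\omega$.
\end{lem}

\begin{proof}
If $|\Lambda|\le\varkappa$, then \eqref{T} and \eqref{expansion} give
$L(|\beta|+L)\le C(Y+Z)$. This also holds if $|\Lambda|>\varkappa$,
because then $Z\ge1$. Considering the cases $Y\le Z$ and $Y>Z$, we deduce
\[
L^2\le C\min\{Y,\,Y^2/|\beta|^2\}+CZ .
\]
Take expectations and use \eqref{YZ}. If $\lambda+\omega\le|\beta|$, then
$\theta\le2|\beta|$, and the second term of the minimum gives
$\lambda^2\le C\omega^2$. Otherwise $\theta\le2(\lambda+\omega)$, and the
first term gives $\lambda^2\le C(\lambda+\omega)\omega$. In both cases
$\lambda\le C\omega$. The second claim follows from \eqref{YZ}.
\end{proof}

\subsection{Estimation of $\E\Lambda$}

Now let $z\in\G_0$. Apply Lemma \ref{variance} on the disc of radius $v/2$
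about $z$. Cauchy's estimate for the analytic function $\E\Lambda$ gives
\begin{equation}\label{cauchy}
\frac1p\Big(|\E\Lambda'|+\frac{|\E\Lambda|}{|z|}\Big)
\le\frac{C\omega}{nv}\le C\omega^2 .
\end{equation}
Put
\[
\psi=\omega+\sqrt{\frac{|\beta|}{nv}},\qquad
\mathcal E=\omega^2+\frac\psi{nv}.
\]
By \eqref{sizes} and Lemma \ref{variance},
$\|\eps_{j2}\|_4+\|\eps_j\|_2\le C\psi$. Moreover $\psi^3\le C\mathcal E$.

In \eqref{expansion}, substitute $T=\beta\Lambda+y\Lambda^2$ and replace
$g$ by $s$. This gives
\[
\big|\beta\Lambda+s\av{\eps_j}+s^2\av{\eps_j^2}\big|
\le C\big(L^2+LY+Z+\av{|\eps_{j2}|^3}\big).
\]
The inequality remains true when $|\Lambda|>\varkappa$, since then
$L\ge\varkappa$ and the left side is at most $C(Y+Z)$. Taking
expectations, we get
\begin{equation}\label{mean}
\beta\,\E\Lambda=-s\,\E\av{\eps_j}-s^2\,\E\av{\eps_j^2}+O(\mathcal E).
\end{equation}

\emph{The linear term.} We have $\E\eps_j=-\E d_j$. Furthermore,
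\[
|R_{jj}-s|\le C(L+|\eps_j|+r_j).
\]
If $|\Lambda|,|\eps_j|\le\varkappa$, this follows from \eqref{good} and
$R_{jj}-s=sR_{jj}(y\Lambda+\eps_j)$. Otherwise it follows from
$|R_{jj}|\le K+r_j$. Hence $\E|d_j(R_{jj}-s)|\le C\psi/(nv)$. On the other
hand, \eqref{schur} and \eqref{blocks} give the identity
\[
\av{d_jR_{jj}}=\frac1{np}\sum_{j\le n<k}R_{jk}^2
=\frac1{np}\Tr\mathbf W(\mathbf W-z^2)^{-2}
=\frac1{2p}\Big(m'+\frac mz\Big).
\]
In view of \eqref{cauchy},
\begin{equation}\label{linear}
-s\,\E\av{\eps_j}=\frac1{2p}\Big(s'+\frac sz\Big)+O(\mathcal E).
\end{equation}

\emph{The quadratic term.} Since $|d_j|\le1/(nv)$, we have
$\E\eps_j^2=\E\zeta_j^2+O(\mathcal E)$. By \eqref{excess} and Proposition
\ref{apriori}, $p^{-2}\E\sum_{k>n}|R^{(j)}_{kk}|^2\le C\omega^2$. So
\eqref{square} gives
\[
\E\zeta_j^2=\frac2{p^2}\E\Tr(\bB^{(j)})^2+O(\omega^2).
\]
Let $\bB=z(\mathbf X^T\mathbf X-z^2)^{-1}$ be the lower right block of
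$\bR$. The trace norm of $\bB-\bB^{(j)}$ is at most $1/v$, and the
operator norm of $\bB+\bB^{(j)}$ is at most $2/v$. Hence
$|\Tr\bB^2-\Tr(\bB^{(j)})^2|\le2/v^2$. Differentiating
$p\widehat m=\Tr\bB$, we find $2\Tr\bB^2=p(\widehat m'-\widehat m/z)$.
Since $\widehat m=\widehat s+y\Lambda$, inequality \eqref{cauchy} yields
\begin{equation}\label{quadratic}
s^2\,\E\av{\eps_j^2}
=\frac{s^2}p\Big(\widehat s\,'-\frac{\widehat s}z\Big)+O(\mathcal E)
=\frac1p\Big(s'+\frac sz\Big)+O(\mathcal E).
\end{equation}
The last step uses $\widehat s=-1/s-z$.

\emph{Conclusion.} Equations \eqref{mean}--\eqref{quadratic} give
\[
\E\Lambda=-\frac{(zs)'}{2pz\beta}+O\Big(\frac{\mathcal E}{|\beta|}\Big).
\]
We have $2yzs=z\beta-z^2+1-y$ and $py=n$. By \eqref{beta},
$(z\beta)'/(z\beta)=-4\varphi$. Therefore
\[
-\frac{(zs)'}{2pz\beta}=-\frac{(z\beta)'-2z}{4nz\beta}
=\frac\varphi n+\frac1{2n\beta}.
\]
Finally, $\mathcal E\le C(n^{-1}+(nv)^{-2}+|\beta|^{1/2}(nv)^{-3/2})$ and
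$|\beta|\ge c\sqrt v$. This proves \eqref{bias}.\qed

\section{Appendix}

\subsection{Second and Fourth Moments of Quadratic Forms}

For independent centered complex variables $\xi_k$, expanding the power
gives
\begin{equation}\label{four}
\E\Big|\sum_k\xi_k\Big|^4
\le3\Big(\sum_k\E|\xi_k|^2\Big)^2+\sum_k\E|\xi_k|^4 .
\end{equation}
We write $\|\mathbf A\|_{HS}^2=\sum_{k,l}|A_{kl}|^2$.

\begin{lem}\label{forms}
Let $\chi_k$ be independent real variables satisfying \eqref{moment}. Let
$\mathbf A$ be a complex symmetric matrix and
$Q=\sum_{k,l}A_{kl}\chi_k\chi_l-\Tr\mathbf A$. Then $\E Q=0$,
$\E|Q|^2\le C\|\mathbf A\|_{HS}^2$, and
\begin{equation}\label{square}
\E Q^2=2\Tr\mathbf A^2+\sum_k(\E\chi_k^4-3)A_{kk}^2 .
\end{equation}
If $\mathbf A$ has zero diagonal, then also
$\E|Q|^4\le C\|\mathbf A\|_{HS}^4$. Here $C$ depends only on $\mu_4$.
\end{lem}

\begin{proof}
The variables $\chi_k^2-1$ and $\chi_k\chi_l$, $k<l$, are centered and
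orthogonal. This gives the first three claims. For the last one we use the
usual decoupling. If $S$ is a uniformly random set of indices, then $Q$ is
the mean over $S$ of $4Q_S$, where
$Q_S=\sum_{k\in S}\chi_k\sum_{l\notin S}A_{kl}\chi_l$. Fix $S$. Apply
\eqref{four} conditionally on $(\chi_l)_{l\notin S}$, then Minkowski's
inequality, and then \eqref{four} again:
\[
\E|Q_S|^4\le
C\,\E\Big(\sum_{k\in S}\Big|\sum_{l\notin S}A_{kl}\chi_l\Big|^2\Big)^2
\le C\Big(\sum_{k\in S}\Big\|\sum_{l\notin S}A_{kl}\chi_l\Big\|_4^2\Big)^2
\le C\|\mathbf A\|_{HS}^4 .
\]
Jensen's inequality completes the proof.
\end{proof}

\subsection{Resolvent Identities}

The following formulas hold for the resolvent of any real symmetric matrix
with zero diagonal, and so for $\mathbf V$ and its minors. Block inversion
gives
\begin{equation}\label{schur}
-\frac1{R_{jj}}=z+\bx_j^T\bR^{(j)}\bx_j,\qquad
R_{kl}-R^{(j)}_{kl}=\frac{R_{kj}R_{jl}}{R_{jj}}.
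\end{equation}
The identity $\bR-\bR^*=2iv\bR\bR^*$ gives
\begin{equation}\label{ward}
\sum_k|R_{jk}|^2=\frac{\im R_{jj}}v .
\end{equation}
Thus $\bR-\bR^{(j)}$ has rank one, and its trace norm equals
\begin{equation}\label{rankone}
\|\bR-\bR^{(j)}\|_{HS}=\sum_k|R_{kk}-R^{(j)}_{kk}|
=\frac{\im R_{jj}}{v|R_{jj}|}\le\frac1v .
\end{equation}

\subsection{The Stieltjes Transform of the Marchenko--Pastur Law}

Part (iii) below is the analogue of \cite[Proposition 2.2]{CMS}.

\begin{lem}\label{limit}
For $z\in\G$, with constants depending only on $y_0$:
\begin{itemize}
\item[\rm(i)] $|s|,|\widehat s|\le K/2$ and $|w|,|\beta|\le C$;
\item[\rm(ii)] $y\im s\le\im(-1/s)\le|\beta|$ and $|\beta|\ge c\sqrt v$;
\item[\rm(iii)] $|\beta|+|\Lambda|\le C|\beta+y\Lambda|$.
\end{itemize}
Moreover, for $u\in[a,b]$ and $0<h\le v\le1$:
\begin{itemize}
\item[\rm(iv)] $|\beta(u+iv)|\ge c|\beta(u+ih)|$.
\end{itemize}
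\end{lem}

\begin{proof}
Put $\rho=\im(-1/s)=\im s/|s|^2>0$. By \eqref{mp}, $w=-1/s-ys$ and
$\beta=-1/s+ys$. Hence
\[
v\le\im w=\rho(1-y|s|^2)\le\rho|1-ys^2|=\rho|s||\beta| .
\]
It follows that $y|s|^2\le1$ and that
\begin{equation}\label{rho}
\im w\le\rho\le\im\beta\le2\rho,\qquad
\sqrt y\,v\le\sqrt y\,\im w\le\rho|\beta|\le|\beta|^2 .
\end{equation}
This gives (ii). On $\G$ we have $a\le4|z|\le C$, so
$(1-y)/|z|=ab/|z|\le8$. Together with $|s|\le y^{-1/2}$ this gives (i).

To prove (iii), let $r=|z|$ and $x=r-ab/r$. Then $\re w=ux/r$ and
$\im w=v(1+ab/r^2)$. Since $a-3v\le r\le b+3v$,
\[
x-2\sqrt y=(r-b)\Big(1+\frac ar\Big)\le6v,\qquad
-x-2\sqrt y=(a-r)\Big(1+\frac br\Big)\le3\im w .
\]
Here only the cases $r>b$ and $r<a$, respectively, need checking. Thus
$|\re w|\le2\sqrt y+6\im w$. By \eqref{beta} and \eqref{rho},
\[
|\beta|^2=2(\im\beta)^2+\re(w^2-4y)
\le8\rho^2+24\sqrt y\,\im w+36(\im w)^2\le68\rho|\beta| .
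\]
Consequently
$|\beta+y\Lambda|\ge\im(\beta+y\Lambda)=\rho+y\im m\ge|\beta|/68$. Now
(iii) follows from $y|\Lambda|\le|\beta|+|\beta+y\Lambda|$.

For (iv), write \eqref{beta} as
\[
|\beta|^2=|z-b|\cdot\frac{|z-a|}{|z|}\cdot\frac{|z+a|\,|z+b|}{|z|}.
\]
For $u\in[a,b]$ and $0<v\le1$, the first two factors are nondecreasing in
$v$, and the third lies between $1$ and $10$.
\end{proof}

\end{document}
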